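# Lower Bounds on Supersymmetry Production From String Balls at Hadron Colliders

Claude

*Autonomous unpublished manuscript*

## Abstract

If the string scale is within reach of a hadron collider, excited strings can be a source of squarks and gluinos. Existing estimates treat the string as a black body. In this paper we remove that assumption. For light superpartners we derive an inequality between the rates with and without superpartners that holds for any decay chain and any multiplicity. At string level $N$ it shows that a fraction of at least $1/[N(8\ln N+14)]$ of the events contains superpartners. This rate exceeds the pQCD rate at the same partonic energy by a factor of order $1/\alpha_s$, up to logarithms. The fraction is at least $1/2$ for a string ball in equilibrium, and at least $3/4$ if its decay products are unpolarized and uncorrelated. For the first level, which is the one still relevant at LHC, we obtain the fraction itself. It is $1/8$ in quark-gluon fusion and $19/140$ in gluon fusion.

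## I. Introduction

The LHC has found no sign of a low string scale. CMS excludes string resonances lighter than 7.9 TeV [1]. It also excludes string balls lighter than 9.0–10.7 TeV, for string scales $M_s$ between 1 and 4 TeV [2]. Both searches look for decays into standard model particles. If the string vacuum is supersymmetric, one also needs to know how often superpartners appear.

Large extra dimensions allow $M_s$ to lie far below the Planck scale [3], and parton collisions can then form highly excited strings, or string balls [4]. Following a similar study of black holes [6], Nayak [5] combined an order-of-magnitude production cross section with black body emission at the Hagedorn temperature. For $M_s=1$ TeV he found squark and gluino rates comparable to, or larger than, those of pQCD.

The thermal input is an assumption. String theory gives a thermal spectrum for a single soft emission, after averaging over all states of a very high level [7,8]. A collision prepares one particular state, usually at a low level, and this state decays through a chain. The degenerate states at each step mix at the same order at which they decay, and this mixing is still being worked out [9]. The exact width calculations for the first two levels [11,12] leave out the superpartner channels. We know of no earlier result that controls the superpartner yield of the whole chain.

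In this paper we bound that yield using only supersymmetry, rotational invariance, unitarity and the known four-parton disk amplitudes [10]. No temperature, lifetime, emitting area or mixing matrix enters.

Our tools are the supersymmetry Ward identities [13] and the superspin decomposition of massive multiplets [14]. The closest earlier uses of them concern two-body decays, of first-level string states [11] and of moduli [15]. We also use the forward slope as a measure of angular momentum, as in [16], and a variant of the uncertainty relation on the sphere [17]. What is new is the inequality for arbitrary final states and the bounds that follow from it.

Section II determines the string state formed in a parton collision, and section III gives the pQCD rates. The bounds are derived in section IV and applied in section V. Section VI contains our conclusions.

## II. String Balls in Open String Theory

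We consider a D-brane vacuum with four-dimensional $\mathcal N=1$ supersymmetry and conserved R-parity. We work at leading order in the gauge coupling $g$ at fixed level $N$. The decay chain is taken to end in massless multiplets, and "final state" means the state before parton showering. Superpartner masses are neglected in the string decay until section V.

Set $M_s=1$ and let $z=\sin^2(\theta/2)=-\hat t/\hat s$. Let $\mu$ be the absolute difference of the two incoming helicities. For helicities of opposite sign, $\mu=3/2$ in $qg$ collisions and $\mu=2$ in $gg$ collisions. For equal signs, $\mu=1/2$ and $0$.

The elastic disk amplitudes for $q_ig_a\to q_jg_c$ and $g_ag_b\to g_cg_d$ do not depend on the compactification [10,11]. Up to a phase, their terms with $\hat s$-channel poles are

$$
\mathcal M_{qg}=2g^2(1-z)^\mu\,F(\hat s,\hat t)\,(T^cT^a)_{ji},
$$

$$
\mathcal M_{gg}=4g^2(1-z)^\mu\Big[F(\hat s,\hat t)\,{\rm Tr}(T^aT^bT^dT^c+T^bT^aT^cT^d)+(\hat t\leftrightarrow\hat u,\ c\leftrightarrow d)\Big],\tag{1}
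$$

where

$$
F(\hat s,\hat t)=-\frac{\hat s}{\hat t}\,\frac{\Gamma(1-\hat s)\Gamma(1-\hat t)}{\Gamma(1-\hat s-\hat t)}
\ \xrightarrow{\ \hat s\to N\ }\ \frac{N}{N-\hat s}\prod_{k=1}^{N-1}\Big(1-\frac{Nz}{k}\Big).\tag{2}
$$

The residue is multiplied by $(-1)^{N-1}$ under $\hat t\leftrightarrow\hat u$. The forward color factors therefore average to $1/6$ for $qg$ and to $[8+(-1)^N]/48$ for $gg$. The optical theorem gives, for every helicity choice,

$$
\hat\sigma_N=\pi^2\alpha_s\,c_N\,\delta(\hat s-NM_s^2),\qquad c_N^{qg}=\frac43,\qquad c_N^{gg}=\frac{8+(-1)^N}{3}.\tag{3}
$$

We omit $q\bar q$ annihilation, which is model dependent and can only add events.

The state formed in the collision has $J_z=\mu$, with a suitable orientation of the beam axis. Let $\rho_J$ be the probability that it has spin $J$ (see [18] for a study of these partial waves). Factorization of the residue gives

$$
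\sum_J\rho_J\,d^J_{\mu\mu}(\theta)=(1-z)^\mu\prod_{k=1}^{N-1}\Big(1-\frac{Nz}{k}\Big).\tag{4}
$$

Now $d^J_{\mu\mu}=(1-z)^\mu\{1-[J(J+1)-\mu(\mu+1)]z+O(z^2)\}$. Comparing the terms linear in $z$,

$$
\Lambda\equiv\langle J_-J_+\rangle=\langle \mathbf J^2\rangle-\mu(\mu+1)=N\sum_{k=1}^{N-1}\frac1k .\tag{5}
$$

The later evolution, including mixing and all decays, is unitary and commutes with rotations and with the supercharges. In particular it conserves $\Lambda$.

## III. Squark and Gluino Production Using pQCD

Take a common squark and gluino mass $m$, and define

$$
r=\frac{m^2}{\hat s},\qquad \beta=\sqrt{1-4r},\qquad \ell=\ln\frac{1+\beta}{1-\beta}\le\ln\frac1r .
$$

For six flavors the Born cross sections of [19] reduce to

$$
\hat\sigma(qg\to\tilde q\tilde g)=\frac{\pi\alpha_s^2}{\hat s}\Big[\ell-\frac79\beta\Big],
$$

$$
\hat\sigma(gg\to\tilde g\tilde g,\ \tilde q\bar{\tilde q})=\frac{\pi\alpha_s^2}{\hat s}\Big[\Big(\frac94+r-11r^2\Big)\ell-\frac{7-11r}{4}\beta\Big].\tag{6}
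$$

The term $(r-11r^2)\ell$ is positive only for $r<1/11$. There it is less than $1/e$, while $(7-11r)\beta/4>1$. Hence

$$
\hat\sigma_{\rm pQCD}\le d\,\frac{\pi\alpha_s^2}{\hat s}\ln\frac{\hat s}{m^2},\qquad d^{qg}=1,\quad d^{gg}=\frac94 .\tag{7}
$$

The right side decreases with $\hat s$ above threshold.

Hadronic cross sections have the form $\int d\hat s\,L(\hat s)\hat\sigma(\hat s)$. The only property of the parton luminosity $L$ that we use is that it does not increase with $\hat s$ for $\hat s\ge M_s^2$.

## IV. Squark and Gluino Production From String Balls

### The basic inequality

An irreducible massless multiplet has two states, whose helicities differ by $1/2$. One is R-even, and we call it *ordinary*. The other is its superpartner. Give the multiplet the sign $\epsilon=+1$ if its ordinary member has the higher helicity, and $\epsilon=-1$ otherwise. For quarks and gluons, $\epsilon$ is the sign of the helicity.

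A *configuration* is a list of $n$ final momenta $p_i$, together with the multiplet of each particle, including its color and flavor. Each configuration carries $2^n$ states. They form the Fock space of $n$ fermionic oscillators, where $a_i^\dagger$ raises the helicity of particle $i$. Exactly one basis state, $|\Omega\rangle$, contains no superpartner. In it, the occupied modes are those with $\epsilon_i=+1$.

Work in the partonic rest frame. Let $x_i=2E_i/\sqrt{\hat s}$, and let $\xi_i$ be the unit spinor with $\xi_i\xi_i^\dagger=(1+\hat{\mathbf p}_i\cdot\boldsymbol\sigma)/2$. The normalized supercharges are

$$
b_\alpha=\sum_i\sqrt{x_i}\,\xi_{i\alpha}\,a_i,\qquad \{b_\alpha,b_\beta^\dagger\}=\delta_{\alpha\beta},\qquad \alpha,\beta=1,2.\tag{8}
$$

The anticommutator follows from $\sum_iE_i=\sqrt{\hat s}$ and $\sum_i\mathbf p_i=0$.

The two occupation numbers $n_\alpha=b_\alpha^\dagger b_\alpha$ are conserved. For incoming partons along $+z$ and $-z$, Eq. (8) gives $b_1=a_1$ and $b_2=a_2$. If the partons have helicity signs $\eta_1,\eta_2$, the final state therefore lies in the range of the projector

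$$
P=\tfrac14\,[1+\eta_1(2n_1-1)]\,[1+\eta_2(2n_2-1)].\tag{9}
$$

The supercharges do not change the configuration. So the component $\psi_C$ of the final state in any configuration $C$ obeys $P\psi_C=\psi_C$, and the Cauchy–Schwarz inequality gives

$$
|\langle\Omega|\psi_C\rangle|^2=|\langle P\Omega|\psi_C\rangle|^2\le\langle\Omega|P|\Omega\rangle\,\|\psi_C\|^2 .\tag{10}
$$

To evaluate the right side, define the helicity flow of the configuration,

$$
(h_0,\mathbf h)=\frac1{\sqrt{\hat s}}\sum_i\epsilon_i\,(E_i,\mathbf p_i),\qquad |\mathbf h|\le1 .\tag{11}
$$

The matrix $A_{\alpha\beta}=\langle\Omega|b_\beta^\dagger b_\alpha|\Omega\rangle$ is

$$
A=\sum_{\epsilon_i=+1}x_i\,\xi_i\xi_i^\dagger=\tfrac12(1+h_0+\mathbf h\cdot\boldsymbol\sigma).
$$

Wick's theorem gives $\langle\Omega|n_1n_2|\Omega\rangle=\det A$. Thus in the state $\Omega$,

$$
\langle 2n_{1,2}-1\rangle=h_0\pm h_z,\qquad \langle(2n_1-1)(2n_2-1)\rangle=h_0^2-\mathbf h^2 .
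$$

Let $d\sigma$ be the cross section summed over the $2^n$ states of a configuration, and let $d\sigma_0$ be its part with no superpartner. Equation (10) becomes

$$
\boxed{\,d\sigma_0\le w\,d\sigma,\qquad w=\tfrac14\big[1+(\eta_1+\eta_2)h_0+(\eta_1-\eta_2)h_z+\eta_1\eta_2(h_0^2-\mathbf h^2)\big].}\tag{12}
$$

For $n=2$ the range of $P$ is one-dimensional, and (12) is an equality.

As a check, take $q^+g^-\to q^+g^-$. Here $w=\cos^2(\theta/2)$, so the ratio of $\tilde q\tilde g$ to $qg$ production must be $\hat t/\hat u$. The opposite-helicity part of the averaged QCD squared amplitude is $g^4\hat u^2[1/\hat t^2-4/(9\hat s\hat u)]$. Multiplying by $\hat t/\hat u$ gives $g^4[\hat u/\hat t-4\hat t/(9\hat s)]$, which is the massless limit of the $qg\to\tilde q\tilde g$ result of [19].

Integrating (12) gives

$$
\sigma_0/\sigma\le\langle w\rangle .\tag{13}
$$

The average may be taken over all events. It may instead be taken over the ordinary events alone, because $\sigma_0^2\le\int w\,d\sigma_0\int d\sigma_0/w\le\sigma\int w\,d\sigma_0$.

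For opposite helicities, choose the $z$ axis so that $\eta_1=-\eta_2=1$. Since $|\mathbf h|\le1$ we have $w\le(1+h_z)/2$. The probability $B$ that such a collision yields superpartners then satisfies

$$
B\ge\tfrac12\big(1-\langle h_z\rangle\big).\tag{14}
$$

### Arbitrary decay chains

To avoid superpartners the decay must align $\mathbf h$ with the beam. A state of limited angular momentum cannot do this perfectly.

The operator $\mathbf S=\frac12b^\dagger\boldsymbol\sigma b$ rotates the supercharges exactly as $\mathbf J$ does. The superspin $\mathbf Y=\mathbf J-\mathbf S$ is therefore an angular momentum that commutes with them. The vector $\mathbf h$ depends only on the configuration. Its components commute with each other and with $\mathbf S$, so it is also a vector under $\mathbf Y$. With $h_\pm=h_x\pm ih_y$,

$$
[Y_+,h_-]=2h_z .\tag{15}
$$

The normalized final state $\psi$ has $n_1=1$ and $n_2=0$. Hence $S_+\psi=0$ and $Y_z\psi=j\psi$, where $j=\mu-\frac12$. By Eq. (5),

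$$
\|Y_+\psi\|^2=\Lambda,\qquad \|Y_-\psi\|^2=\Lambda+2j .
$$

Also $\|h_\pm\psi\|^2=\langle h_x^2+h_y^2\rangle\le1-\langle h_z\rangle^2$. The expectation value of (15) now gives

$$
2|\langle h_z\rangle|=\big|\langle Y_-\psi|h_-\psi\rangle-\langle h_+\psi|Y_+\psi\rangle\big|\le\sqrt K\,\sqrt{1-\langle h_z\rangle^2},
$$

$$
K=\Big(\sqrt\Lambda+\sqrt{\Lambda+2j}\Big)^2 .\tag{16}
$$

Thus $\langle h_z\rangle^2\le K/(K+4)$. Inserting this in (14),

$$
\boxed{\,B\ge\frac{2}{K+4+\sqrt{K(K+4)}}\ge\frac1{K+3}\,.}\tag{17}
$$

Given only $\mu$ and $\Lambda$, the constant 3 cannot be replaced by any number below 2. To see this, take a two-body final state in the incoming multiplets, with angular wave function $(1-z)^jG(z)$. Its partial waves are the $d^Y_{jj}$, and their differential equation gives

$$
\Lambda=\frac{\int_0^1 z(1-z)^{2j+1}G'^2\,dz}{\int_0^1(1-z)^{2j}G^2\,dz}.
$$

For $G=(1-z)^{k-j}$ with $k\ge j$ this is $\Lambda=(k-j)^2/2k$, which means $K=2k$. Equality holds in (14), and $B=\langle z\rangle=1/(K+2)$.

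At the first level the bound can be made sharp. Here $\Lambda=0$, so $\psi$ has the single superspin $Y=j$. The projection theorem gives

$$
\langle h_z\rangle=\frac{\langle\mathbf Y\cdot\mathbf h\rangle}{j+1}.\tag{18}
$$

The component of $\mathbf Y$ along the direction of $\mathbf h$ is a helicity, and a state of helicity $k$ contains only spins $Y\ge|k|$ [20]. Hence $|\langle\mathbf Y\cdot\mathbf h\rangle|\le j$, and

$$
B\ge\frac1{2\mu+1}\qquad(N=1).\tag{19}
$$

### Statistical decays

Any one of three statistical assumptions gives a bound that is independent of $N$.

*Isotropy.* If the distribution of momenta and helicities is rotationally invariant, then $\langle h_z\rangle=0$ and $B\ge1/2$.

*Equilibrium.* Suppose the ball is a uniform mixture of the R-even states of a level. This is the level average used to derive the thermal spectrum [7,8], restricted to the R-parity of the incoming partons.

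Let the level have $D$ states at rest. Half are R-even, because $b_1+b_1^\dagger$ is unitary and R-odd. The level has an orthonormal basis made of $D/4$ quartets

$$
\phi,\quad b_1^\dagger\phi,\quad b_2^\dagger\phi,\quad b_1^\dagger b_2^\dagger\phi,\qquad\text{with } b_\alpha\phi=0 .
$$

The four members of a quartet decay with the same distribution of configurations, since the decay commutes with the $b_\alpha$. Equation (12) applies to them with the four choices of $(\eta_1,\eta_2)$, and the four values of $w$ sum to 1. Their four probabilities of an ordinary final state therefore sum to at most 1.

The sum of these probabilities over the level is a trace, so it is at most $D/4$ in any basis. Its average over the $D/2$ R-even states is then at most $1/2$. The daughter strings need not return to equilibrium for this to hold.

*Unpolarized products.* Suppose that in ordinary events, at fixed momenta and fixed incoming helicities, $\langle\epsilon_i\rangle=0$ and $\langle\epsilon_i\epsilon_k\rangle=\delta_{ik}$. Then $\langle h_0\rangle=\langle h_z\rangle=0$, and

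$$
\langle h_0^2-\mathbf h^2\rangle=\frac1{\hat s}\sum_i p_i^2=0 .
$$

So $\langle w\rangle=1/4$ for all four helicity choices, and (13) gives $\sigma_0\le\sigma/4$.

### Squark and gluino spectra

The same algebra bounds each species separately. For opposite helicities, $b_2\psi_C=b_1^\dagger\psi_C=0$. Equation (8) then gives

$$
b_2a_i^\dagger\psi_C=\sqrt{x_i}\,\xi_{i2}\,\psi_C,\qquad b_1^\dagger a_i\psi_C=\sqrt{x_i}\,\xi_{i1}^*\,\psi_C .
$$

The weight for particle $i$ to be a superpartner is $\|a_i^\dagger\psi_C\|^2$ if $\epsilon_i=+1$, and $\|a_i\psi_C\|^2$ if $\epsilon_i=-1$. Since $\|b_\alpha\|=1$, this weight is at least $\|\psi_C\|^2(E_i-\epsilon_ip_{iz})/\sqrt{\hat s}$. Summing over configurations,

$$
\frac{d\sigma_{\tilde g}}{dp_T\,dy}\ge\frac{\zeta}{1-\zeta}\,\frac{d\sigma_{g}}{dp_T\,dy},\qquad
\frac{d\sigma_{\tilde q}}{dp_T\,dy}\ge\frac{\zeta}{1-\zeta}\,\frac{d\sigma_{q}}{dp_T\,dy},\qquad
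\zeta=\frac{p_T\,e^{-|y|}}{\sqrt{\hat s}} .\tag{20}
$$

These are the inclusive spectra of opposite-helicity collisions, with $y$ measured in the partonic rest frame.

## V. Results and Discussions

### All levels

Let $f_N$ be the fraction of level-$N$ events that contain superpartners, for unpolarized beams. By Eq. (3), half of all events come from opposite helicities, so $f_N\ge B/2$. Table I collects the results.

**Table I.** Lower bounds on the superpartner fraction. $K$ is given by Eqs. (5) and (16).

| Assumption about the decay | $f_N$ is at least |
|---|---|
| None, $N=1$ | $1/8$ for $qg$, $1/10$ for $gg$ |
| None, any $N$ | $1/(2K+6)$ |
| Isotropic | $1/4$ |
| Ball in equilibrium | $1/2$ |
| Unpolarized, uncorrelated products | $3/4$ |

The last row applies to any model of independent, unpolarized emission. If superpartners are light, such a model with only standard model final states describes at most a quarter of the events.

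To simplify the second row, use $K\le4\Lambda+6$ and $\Lambda<N(\ln N+0.58)$. Together with the first row for $N=1$, these give

$$
f_N\ge\frac1{N(8\ln N+14)}\tag{21}
$$

in both channels.

Let $R_N$ be the hadronic superpartner cross section from level $N$, divided by the pQCD cross section in the same channel from the whole interval $N\le\hat s/M_s^2\le N+1$. We keep $m$ only where it cuts off the pQCD logarithm. Both $L$ and the bound (7) are largest at the lower end of the interval, so the luminosity cancels:

$$
\boxed{\,R_N\ge\frac{\pi c_N}{d\,\alpha_s}\,\frac{Nf_N}{\ln(NM_s^2/m^2)}\ge\frac{\pi}{\alpha_s\,(8\ln N+14)\ln(NM_s^2/m^2)}\,.}\tag{22}
$$

The last step uses $c_N/d\ge28/27$. Under any of the statistical assumptions, the first bound grows like $N/\ln N$. Table II gives an example. Its mass ratio corresponds to $m=2.5$ TeV and $M_s=25$ TeV, which would need a future collider.

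**Table II.** Lower bounds in the $qg$ channel for $\alpha_s=0.07$ and $m=M_s/10$.

| $N$ | $f_N$, any decay | $R_N$, any decay | $R_N$, equilibrium |
|---|---|---|---|
| 1 | 0.125 | 1.6 | – |
| 2 | 0.034 | 0.77 | 11 |
| 3 | 0.020 | 0.63 | 15 |
| 10 | 0.0041 | 0.36 | 43 |

Thus the conclusion of [5], that strings compete with pQCD as a source of superpartners, holds at equal partonic energy even if the string never thermalizes.

### The first level

For $M_s>7.9$ TeV the second level lies above 11 TeV, so only the first matters at LHC. We include the decay channels of [11] and their supersymmetric partners. These are a quark and a gauge boson for the excited quark, and two gauge bosons or a quark pair for the excited gluon. Further model-dependent channels could change the values below, but not the bound (19).

The states formed from equal helicities decay into two multiplets of that same sign. They have $w=1$ and give no superpartners.

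The states formed from opposite helicities decay into two multiplets of opposite sign. If the ordinary members have helicity difference $\lambda$, then $\mathbf Y\cdot\mathbf h=\lambda-\frac12$. Equation (14) is an equality, and with (18) it gives

$$
B=\frac{\mu+1-\lambda}{2\mu+1}
$$

within each channel. Therefore

$$
\frac{\Gamma(q^*_{3/2}\to\tilde q\tilde g)}{\Gamma(q^*_{3/2}\to qg)}=\frac13,\qquad
\frac{\Gamma(g^*_{2}\to\tilde g\tilde g)}{\Gamma(g^*_{2}\to gg)}=\frac14,\qquad
\frac{\Gamma(g^*_{2}\to\tilde q\bar{\tilde q})}{\Gamma(g^*_{2}\to q\bar q)}=\frac23 ,\tag{23}
$$

where the subscript is the spin. The second ratio agrees with the gluino coupling implicit in Eq. (38) of [11]. The first holds for any gauge multiplet, so $f_1^{qg}=1/8$.

For gluon fusion we use the spin-2 widths in Table I of [11], in units of $\alpha_sM_s$ and with six flavors.

- The color octet has widths $3/10$ into gauge bosons and $3/20$ into quarks. Equation (23) adds $7/40$, so $B=7/25$.
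- The color singlet has widths $3/5$ and $3/20$. Equation (23) adds $1/4$, so $B=1/4$.

Their widths into two $SU(3)$ gluons are $1/6$ and $8/15$, so they are produced in the ratio $8/6:8/15=5:2$. This gives $B=19/70$, and

$$
f_1^{qg}=\frac18,\qquad f_1^{gg}=\frac{19}{140},\qquad
\frac17\le\frac{\sigma_{\rm SUSY}}{\sigma_0}\le\frac{19}{121}.\tag{24}
$$

The last relation is for the sum of the two channels and holds for any parton distributions.

At this level we can also restore the masses. We assume a common gaugino mass and keep the vertex $\bar q^{*\nu}P_L\,\tilde g\,\partial_\nu\tilde q$ at its supersymmetric value. Let $p_*$ be the decay momentum and $p_R$ the four-momentum of the resonance. Contracting the spin-3/2 polarization sum twice with the squark momentum gives $\frac23p_*^2(\gamma\cdot p_R+M_s)$. The width is therefore proportional to $p_*^3E_{\tilde g}$, and

$$
f_1^{qg}=\frac{\Phi}{2(3+\Phi)},\qquad \Phi=\Big(\frac{2p_*}{M_s}\Big)^3\Big(1+\frac{m_{\tilde g}^2-m_{\tilde q}^2}{M_s^2}\Big).\tag{25}
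$$

For $M_s=8$ TeV and $m_{\tilde q}=m_{\tilde g}=2.5$ TeV this is $0.068$.

The angular distribution is a combination of $|d^{3/2}_{3/2,\pm1/2}|^2\propto\sin^2\theta\,(1\pm\cos\theta)$. The term odd in $\cos\theta$ drops out of the $p_T$ spectrum, which for both the squark and the gluino is

$$
\frac1\sigma\frac{d\sigma}{dp_T}=\frac{3p_T^3}{2p_*^3\sqrt{p_*^2-p_T^2}} .\tag{26}
$$

The LHC signal is thus a Jacobian peak, in place of the thermal spectrum of [5]. In the $qg$ channel it comes with an ordinary resonance of the same mass and at least seven times the rate.

### Limitations

The bounds of section IV are derived for $m/M_s\to0$ at fixed $g$ and $N$, and we have not bounded their mass corrections. They need not hold when $m$ exceeds the energy of a typical decay product. Equation (22) compares rates at equal $\hat s$, and does not include pQCD production below $\hat s=M_s^2$. Finally, Eq. (21) covers the least favorable decay allowed by the symmetries, so the true fraction at large $N$ may be much higher.

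## VI. Conclusions

We have shown that excited strings formed in parton collisions must produce light superpartners, however they mix and decay. The result follows from Eq. (12), which limits the rate of ordinary events at every point of phase space. With the open string amplitudes it gives a superpartner cross section at every level that is larger than the pQCD one by $1/\alpha_s$, up to logarithms. For a string ball in equilibrium at least half of the events contain superpartners. At the first level the superpartner rate lies between $1/7$ and $19/121$ of the ordinary resonant rate, before mass corrections. If a string resonance is found, this ratio and the spectrum (26) would test whether its couplings are supersymmetric.
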